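\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\z}{\mathfrak z(\widehat{\mathfrak g})}
\newcommand{\U}{\mathcal U}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Quantisation of Mishchenko--Fomenko subalgebras]
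{Quantisation of Mishchenko--Fomenko subalgebras via matrix pencils
and the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Frenkel, and Toledano Laredo conjectured that the image
$\Ac_\mu\subset\U(\g)$ of the Feigin--Frenkel centre quantises the
Mishchenko--Fomenko subalgebra $\oA_\mu$ for every $\mu\in\g^*$.
Molev and Yakimova proved this in types {\sf A} and {\sf C} and found
free generators of $\Ac_\mu$. We give a short proof of their theorem
that treats all $\mu$ and both types together. Apart from the
Feigin--Frenkel theorem, it uses only linear algebra of matrix pencils
and one commutator identity in the affine Lie algebra. The same
identity shows that $\Ac_\mu$ is generated by symmetrised $\mu$-shifts
in all classical types.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a reductive Lie algebra. Taking symbols turns a commutative
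subalgebra $\Ac\subset\U(\g)$ into a Poisson-commutative subalgebra
$\gr\Ac\subset\Sc(\g)$. Vinberg \cite{V} asked whether this process can
be reversed for the {\em Mishchenko--Fomenko subalgebra} $\oA_\mu$
\cite{MF}, which is generated by the invariants $H\in\Sc(\g)^\g$ and
their iterated derivatives $\partial_\mu^kH$ in a fixed direction
$\mu\in\g^*$.

A candidate comes from the {\em Feigin--Frenkel centre} $\z$. For
$z\in\CC^\times$, let $\Ac_\mu$ be the image of this commutative
subalgebra of $\U(t^{-1}\g[t^{-1}])$ under the homomorphism
\begin{equation}\label{rho}
\varrho_{\mu,z}\colon\U(t^{-1}\g[t^{-1}])\to\U(\g),\qquad
Yt^r\mapsto Yz^r+\delta_{r,-1}\,\mu(Y).
\end{equation}
The equality $\gr\Ac_\mu=\oA_\mu$ is due to Rybnikov \cite{R} for
regular semisimple $\mu$ and to Feigin, Frenkel, and Toledano Laredo
\cite{FFTL} for regular $\mu$. According to \cite[Conjecture~1]{FFTL},
it should hold for all $\mu$. The difficulty is that the shifts
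$\partial_\mu^kH$ of the basic invariants become dependent at a singular
$\mu$, and the relations among them have to be lifted to $\U(\g)$.

Futorny and Molev \cite{FM} settled type {\sf A} by means of explicit
generators of $\z$, Bolsinov's completeness criterion \cite{B}, and the
known index of centralisers. Molev and Yakimova \cite{MY} settled types
{\sf A} and {\sf C} by proving that $\oA_\mu$ is maximal among the
Poisson-commutative subalgebras of $\Sc(\g)^{\g_\mu}$. Their argument
needs, in addition to Bolsinov's criterion and the index, the good
generating systems and the codim-2 property of centralisers from
\cite{PPY}, as well as a degeneration of $\mu$ to a nilpotent element
within a sheet. Their explicit generators in type {\sf C} rest on the
Brauer algebra formulas of \cite{M13}.

In this note the theorem of \cite{MY}, including the explicit free
generators, is proved without any of these tools; see
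Theorem~\ref{main}. There are two independent steps. The first shows
that all relations among the shifts of the coefficients of the
characteristic polynomial follow from {\em linear} ones
(Proposition~\ref{free}). It amounts to restricting the pencil $u+\mu$
to generic subspaces. The second shows that the images of these shifts
under the symmetrisation map $\varpi\colon\Sc(\g)\to\U(\g)$ generate
$\Ac_\mu$ (Theorem~\ref{sym}). Here the generators of $\z$ are obtained
from a single exponential, whose adjoint action is a Cayley transform.
Since $\varpi$ is linear, the relations lift.

The plan of lifting linear relations, and the divisibility that produces
them in type {\sf A}, are taken from \cite[Sect.~4]{FM}. The statements
of Proposition~\ref{free} and Theorem~\ref{sym} are known from
\cite{FM,MY}, and the idea of using $\varpi$ is Tarasov's \cite{T};
our contribution lies in the proofs. Garazha \cite{G20,G23} has studied
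the commutative side for arbitrary $\mu$ by Kronecker's method. Explicit
generators of $\z$ in the classical types are given in
\cite{CT,CM,M13,Y,M21}. Closest to our construction is Yakimova's work
\cite{Y}, where the decisive hypothesis also concerns a product of three
adjoint operators; our condition \eqref{cubic} plays the same role.
The use of exterior variables for symmetrised determinants is standard,
see e.g.\ \cite{IU}.

The maximality of $\oA_\mu$ is neither used nor reproved here, and we do
not consider the limit subalgebras of \cite{MY}. Everything is over $\CC$.

\section{Preliminaries on matrix pencils}\label{sec:pencils}

A $p\times p$ matrix $R$ will be viewed as a bilinear form on $\CC^p$,
so that it has a restriction $R|_L$ to each subspace $L\subset\CC^p$.
Write $I_k(R)$ for the ideal generated by the $k\times k$ minors of $R$,
with $I_0(R)=(1)$, and $\adj R$ for the adjugate matrix. The first two
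lemmas describe a generic case of the interlacing of invariant factors,
cf.\ \cite{Th}.

\begin{lm}\label{local}
Let $R$ be a $p\times p$ matrix over the local ring $\mathcal O$ of
$\CC[u]$ at a point $\zeta$, and let $0\le k\le p-2$. Then
$I_k(R|_L)=I_k(R)$ for a generic hyperplane $L\subset\CC^p$.
\end{lm}

\begin{proof}
We always have $I_k(R|_L)\subset I_k(R)$, and equality is an open
condition on $L$. So it is enough to find one hyperplane. We use
induction on $k$. The cases $k=0$ and $R=0$ are trivial. After dividing
by a power of $u-\zeta$, we may assume that $R(\zeta)\ne0$. If $k=1$,
take any $L$ containing two vectors $a,b$ with $a^TR(\zeta)b\ne0$.

Let $k\ge2$. The form $R(\zeta)$ is non-degenerate on some subspace $K$
of dimension $e\le2$, namely on a plane if it is skew-symmetric and on a
line otherwise. Write $\CC^p=K\oplus K'$ and let $R'$ be the Schur
complement of the block $R|_K$; this is a form on $K'$. If
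$L=K\oplus L'$ with $L'\subset K'$, then row and column operations over
$\mathcal O$ bring $R$ to $1_e\oplus R'$ and $R|_L$ to
$1_e\oplus R'|_{L'}$. Hence $I_k(R)=I_{k-e}(R')$ and
$I_k(R|_L)=I_{k-e}(R'|_{L'})$, and the induction hypothesis applies
to $R'$.
\end{proof}

Call a $p\times p$ pencil $M(u)=uA+B$ {\em admissible} if $\rk A\ge p-1$
and, for some $u_0\in\CC$, the matrix $M(u_0)$ is invertible and not
skew-symmetric. Let $D_k(M)\in\CC[u]$ be the monic greatest common
divisor of the $k\times k$ minors of $M$.

\begin{lm}\label{hyper}
If $M$ is admissible, $p\ge2$, and $L$ is a generic hyperplane, then
$M|_L$ is admissible and $D_k(M|_L)=D_k(M)$ for all $k\le p-2$.
\end{lm}

\begin{proof}
Lemma~\ref{local} with $R=A$ gives $\rk A|_L\ge p-2$. If $L=\ker a^T$,
then $\det M(u_0)|_L$ equals $a^TM(u_0)^{-1}a$ up to a nonzero factor.
This is nonzero for generic $a$, because $M(u_0)^{-1}$ is not
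skew-symmetric. A generic $L$ also contains a vector that is not
isotropic for $M(u_0)$. Thus $M|_L$ is admissible.

If $\det M(\zeta)\ne0$, then $\rk M(\zeta)|_L\ge p-2$, so neither
$D_k(M)$ nor $D_k(M|_L)$ vanishes at $\zeta$. At each of the finitely
many roots of $\det M$, the two polynomials vanish to the same order by
Lemma~\ref{local}.
\end{proof}

\begin{lm}\label{adj}
If $M$ is admissible and $a\in\CC^p$ is generic, then the space
$E=\{b^T\adj(M)\,a\mid b\in\CC^p\}$ consists of all the multiples of
$D_{p-1}(M)$ of degree at most $p-1$.
\end{lm}

\begin{proof}
Since $\adj(A)\,a\ne0$, the maximal degree occurring in $E$ is $p-1$.
The greatest common divisor of $E$ divides $\det M$, because
$M\adj(M)\,a=(\det M)\,a$. Only finitely many roots are therefore
involved, and for generic $a$ this divisor is $D_{p-1}(M)$. It remains
to show that $E$ has the form $\langle g,ug,\dots,u^dg\rangle$ for some
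polynomial $g$.

Fix $\zeta$ with $\det M(\zeta)\ne0$. If $q=b^T\adj(M)\,a$ vanishes at
$\zeta$, then $b^TM(\zeta)^{-1}a=0$, and the identity
$M(u)^{-1}=M(\zeta)^{-1}-(u-\zeta)M(\zeta)^{-1}AM(u)^{-1}$ gives
\[
q/(u-\zeta)=-b^TM(\zeta)^{-1}A\,\adj(M)\,a\in E.
\]
Now take a nonzero $q\in E$ whose order $d$ at $\zeta$ is maximal. Then
$\dim E\le d+1$, and the polynomials $q/(u-\zeta)^j$ with $0\le j\le d$
lie in $E$. Hence they form a basis.
\end{proof}

\section{Mishchenko--Fomenko subalgebras in types {\sf A} and {\sf C}}

In type {\sf A}, set $\g=\gl_N$ and $J=1$. In type {\sf C}, set $N=2n$,
$J=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$, and
$\g=\spa_N=\{x\mid Jx\text{ is symmetric}\}$. The trace form identifies
$\g^*$ with $\g$ and $\Sc(\g)$ with $\CC[\g]$. Write
\[
\det(u+x)=\sum_{m=0}^N\Phi_m(x)\,u^{N-m}.
\]
The $\Phi_m$ with $1\le m\le N$ freely generate $\Sc(\g)^\g$, where in
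type {\sf C} only even $m$ occur. Fix any $\mu\in\g$ and put
$H^{(k)}=\frac1{k!}\partial_\mu^kH$ for $H\in\Sc(\g)$. Then $\oA_\mu$ is
generated by the {\em shifts} $\Phi_m^{(k)}$ with $0\le k<m$.

Let $\beta_j$ be the sum, over all eigenvalues of $\mu$, of the size of
the $j$-th largest Jordan block with that eigenvalue; missing blocks
have size $0$. Put $n_l=\beta_1+\dots+\beta_l$. The $\beta_j$ are the
degrees of the invariant factors of $\mu$, whence
$\deg D_{N-l}(u+\mu)=N-n_l$. Let ${\bf r}(m)$ be the least $l$ such that
$m\le n_l$, and set
\[
\Gamma_\mu=\{(m,k)\mid 1\le m\le N,\ \ 0\le k\le m-{\bf r}(m),\ \
m\text{ is even in type {\sf C}}\}.
\]

\begin{prop}\label{free}
{\sf (i)} Each shift is a linear combination of the $\Phi_m^{(k)}$ with
$(m,k)\in\Gamma_\mu$.

{\sf (ii)} The $\Phi_m^{(k)}$ with $(m,k)\in\Gamma_\mu$ are
algebraically independent.
\end{prop}

\begin{proof}
Put $M(u)=J(u+\mu)$ and $y=Jx$. Then $y$ runs over all matrices in type
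{\sf A}. In type {\sf C} it runs over the symmetric matrices, and
$M(u)^T=M(-u)$. For $1\le l\le N$, the component of degree $l$ in $y$ of
$\det(M+y)=\det(u+\mu+x)$ is
\[
P_l(y)=\sum_{m=l}^N\Phi_m^{(m-l)}(x)\,u^{N-m}.
\]

{\sf (i)} Let $E_l\subset\CC[u]$ be the space of multiples of
$D_{N-l}(M)$ of degree at most $N-l$. The coefficients of $u^{N-m}$ with
$l\le m\le n_l$ are linear coordinates on $E_l$. Set $W_l=E_l$ in type
{\sf A}. In type {\sf C}, the space $E_l$ is stable under $u\mapsto-u$;
let $W_l$ be its even part, on which the coefficients with even $m$ are
coordinates. By the Laplace expansion, $P_l(y)$ is a linear combination
of minors of $M$ of size $N-l$, and it is even in type {\sf C}. Thus
$P_l$ takes values in $W_l$. Its coordinates are the $\Phi_m^{(m-l)}$
with $(m,m-l)\in\Gamma_\mu$, and all its coefficients are linear
combinations of these.

{\sf (ii)} If $\mu=0$, then the elements in question are the $\Phi_m$
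themselves. Let $\mu\ne0$, so that $M$ is admissible. Substitute
\[
y=a_1b_1^T+\dots+a_Nb_N^T,
\]
where $a_i,b_i\in\CC^N$ are variable vectors and $b_i=a_i$ in type
{\sf C}. A determinant is affine-linear in each summand of rank one.
Hence $P_l(y)=\sum_{|I|=l}P_l(\sum_{i\in I}a_ib_i^T)$. If the entries of
$a_i$ and $b_i$ are given degree $i$, then the term of lowest degree is
\[
Q_l=P_l(a_1b_1^T+\dots+a_lb_l^T).
\]
Polynomials with algebraically independent lowest components are
algebraically independent. It therefore suffices to show that the
differential of $(Q_1,\dots,Q_N)$ maps onto $W_1\oplus\dots\oplus W_N$
at a generic point. As $Q_l$ involves only the first $l$ pairs of
vectors, this differential is block-triangular. So we only need, for
each $l$ separately, one point at which the differential of $Q_l$ with
respect to $b_l$ maps onto $W_l$.

Applying Lemma~\ref{hyper} $l-1$ times, we find a subspace of
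codimension $l-1$ such that the restriction $M'$ of $M$ to it is
admissible and $D_{N-l}(M')=D_{N-l}(M)$. After a change of basis, which
acts on $M$ and $y$ by congruence, $M'$ is obtained from $M$ by deleting
the first $l-1$ rows and columns. For $i<l$, let $a_i=b_i$ be the $i$-th
standard vector. Then
\[
Q_l=b^T\adj(M')\,a,
\]
where $a$ and $b$ consist of the last $N-l+1$ entries of $a_l$ and
$b_l$. Fix a generic $a$. By Lemma~\ref{adj}, the polynomials
$q_v=v^T\adj(M')\,a$ with $v\in\CC^{N-l+1}$ fill $E_l$. In type {\sf A},
the derivative of $Q_l$ in the direction $v$ is $q_v(u)$. In type
{\sf C}, where $b=a$ and $M'(u)^T=M'(-u)$, it is $q_v(u)+q_v(-u)$. In
both cases these derivatives fill $W_l$.
\end{proof}

\section{Segal--Sugawara vectors and symmetrisation}

Let $\kappa(Y,Y')=-\frac12\tr(\ad Y\ad Y')$ and $Y[r]=Yt^r$. At the
critical level, the affine Lie algebra $\widehat\g$ has the bracket
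\[
\big[Y[r],Y'[s]\big]=[Y,Y'][r+s]+r\,\delta_{r,-s}\,\kappa(Y,Y').
\]
Its vacuum module $V=\U(t^{-1}\g[t^{-1}])$ is generated by the vector
$1$, which is annihilated by $\g[t]$. By definition, $\z=V^{\g[t]}$, and
the elements of this space are called {\em Segal--Sugawara vectors}. We
use the Feigin--Frenkel theorem in the following standard form, see
\cite{FF}, \cite[Ch.~3,\,4]{F}, \cite[Ch.~6]{Mbook}.
\begin{itemize}
\item[$\diamond$] The space $\z$ is a commutative subalgebra of
$\U(t^{-1}\g[t^{-1}])$, stable under the derivation $T=-\partial_t$.
\item[$\diamond$] Let $H_1,\dots,H_{\rk\g}$ be homogeneous generators of
$\Sc(\g)^\g$. If $S_i\in\z$ has the symbol $H_i[-1]$ for each $i$, then
the elements $T^rS_i$ with $r\ge0$ generate $\z$.
\end{itemize}
Here $H[-1]$ is the image of $H$ under $Y\mapsto Y[-1]$. Grade $V$ by
$\deg Y[-r]=r$. If $S$ is homogeneous of degree $m$, write
$\varrho_{\mu,z}(S)=\sum_{k=0}^mS^{(k)}z^{k-m}$. Since
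$\varrho_{\mu,z}\circ T=-\partial_z\circ\varrho_{\mu,z}$, the algebra
$\Ac_\mu$ is generated by the coefficients $S_i^{(k)}$ for any
homogeneous $S_i$ as above.

\subsection{The Cayley transform}\label{sec:cayley}
In this subsection, $\g$ is any classical matrix Lie algebra. Let
$\Lambda=\bigoplus_{m\ge0}\Lambda_m$ be a finite-dimensional commutative
algebra with a grading, on which $\g$ acts by derivations of degree
zero. Suppose that $X\in\g\otimes\Lambda_1$ and $c\in\Lambda_2$ are
$\g$-invariant and that the operator $D=\ad X$ on $\g\otimes\Lambda$
satisfies
\begin{equation}\label{cubic}
D^3=c\,D.
\end{equation}
Define
\[
\varphi(t)=\sum_{j\ge0}\frac{(c/4)^j}{2j+1}\,t^{-2j-1},\qquad
\Xi=\varphi(t)X\in t^{-1}\g[t^{-1}]\otimes\Lambda.
\]
All series here are finite, since elements of $\Lambda$ of positive
degree are nilpotent. By \eqref{cubic}, we have
$\varphi D=2\sum_j\frac1{2j+1}(D/2t)^{2j+1}=\log\frac{t+D/2}{t-D/2}$.
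In other words,
\begin{equation}\label{cayley}
e^{-\varphi D}\,(t+D/2)=t-D/2.
\end{equation}
Let $\lambda$ be a $\g$-invariant linear function on $\Lambda_m$,
extended by zero to the other components. Applying it to the tensor
factor $\Lambda$, define $S_\lambda\in V$ and $H_\lambda\in\Sc(\g)^\g$ by
\[
S_\lambda=\lambda(e^\Xi),\qquad
H_\lambda(x)=\tfrac1{m!}\,\lambda\big((\tr xX)^m\big).
\]
Then $S_\lambda$ is homogeneous of degree $m$. The terms involving $c$
have fewer than $m$ factors from $t^{-1}\g[t^{-1}]$, so the symbol of
$S_\lambda$ is $H_\lambda[-1]$ whenever $H_\lambda\ne0$.

\begin{prop}\label{ss}
We have $S_\lambda\in\z$.
\end{prop}

\begin{proof}
The vector $v=e^\Xi\in V\otimes\Lambda$ is invariant under the diagonal
action of $\g$, hence $\g[0]S_\lambda=0$. The elements of $\g[0]$ and
$\g[1]$ generate $[\g,\g][t]$, and the centre of $\g[t]$ acts on $V$ by
zero. So it suffices to check that $Y[1]S_\lambda=0$ for $Y\in\g$.
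By \eqref{cayley},
\[
e^{-\Xi}\big(Y[1]+\tfrac12[X,Y][0]\big)e^{\Xi}
=Y[1]-\tfrac12[X,Y][0]+\kappa(X,Y).
\]
The central term comes from $-[X[-1],Y[1]]$; all other central terms are
multiples of $\kappa(X,D^iY)$ with $i\ge1$, and these vanish. Acting on
the vacuum vector, we obtain
\begin{equation}\label{vac}
Y[1]\,v=\kappa(X,Y)\,v-\tfrac12[X,Y][0]\,v.
\end{equation}

Now integrate by parts. Let $\{e_i\}$ be a basis of $\g$, let $\delta_i$
denote the action of $e_i$ on $\Lambda$, and write
$[X,Y]=\sum_ie_i\otimes w_i$. Invariance gives $e_i[0]v=-\delta_iv$ and
$\delta_iX=[X,e_i]$. Thus $\delta_i[X,Y]=-[Y,[X,e_i]]$, and
$\sum_i\delta_iw_i=-\tr(\ad Y\ad X)=2\kappa(X,Y)$. Since
$\lambda\circ\delta_i=0$,
\[
\lambda\big([X,Y][0]\,v\big)=-\sum_i\lambda(w_i\,\delta_iv)
=\sum_i\lambda\big((\delta_iw_i)\,v\big)
=2\lambda\big(\kappa(X,Y)\,v\big).
\]
Hence $\lambda$ annihilates the right hand side of \eqref{vac}.
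\end{proof}

\begin{lm}\label{eval}
Let $c^j\lambda$ be the invariant function $f\mapsto\lambda(c^jf)$ on
$\Lambda_{m-2j}$. Then $S_\lambda^{(k)}-\varpi(H_\lambda^{(k)})$ is a
linear combination of the elements $\varpi(H_{c^j\lambda}^{(k)})$ with
$j\ge1$.
\end{lm}

\begin{proof}
By \eqref{rho}, we have $\varrho_{\mu,z}(\Xi)=\varphi(z)X+\tr\mu X$.
Therefore
\[
\varrho_{\mu,z}(S_\lambda)=\sum_{k,l\ge0}\frac1{k!\,l!}\,
\lambda\big(\varphi(z)^l\,X^l\,(\tr\mu X)^k\big),
\]
where $X^l$ is computed in $\U(\g)\otimes\Lambda$. As $\Lambda$ is
commutative, $X^l$ is the symmetrisation of the function
$x\mapsto(\tr xX)^l$. It follows that
\[
\frac1{k!\,l!}\,\lambda\big(c^jX^l(\tr\mu X)^k\big)
=\varpi\big(H_{c^j\lambda}^{(k)}\big)\qquad\text{if }\ k+l+2j=m,
\]
and the left hand side is zero otherwise. Finally, $\varphi(z)^l$ is
$z^{-l}$ plus a linear combination of the terms $c^jz^{-l-2j}$ with
$j\ge1$.
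\end{proof}

\subsection{Generators of $\Ac_\mu$ in types {\sf A} and {\sf C}}

\begin{thm}\label{sym}
Let $\g$ be $\gl_N$ or $\spa_N$. For every $\mu$, the symmetrised shifts
$\varpi(\Phi_m^{(k)})$ generate $\Ac_\mu$.
\end{thm}

\begin{proof}
Consider the exterior algebra on the entries of two columns $\xi,\eta$
of length $N$. Let $\Lambda$ be its even part, $\Lambda_m$ being the
component of degree $2m$. Let $\g$ act so that the vector $\xi$ and the
covector $\eta^TJ$ are invariant. Then $Z=\xi\eta^TJ$ is invariant, and
so is its orthogonal projection $X$ to $\g\otimes\Lambda$. We have
$\tr xX=\tr xZ$ for $x\in\g$. We claim that, for a constant $\nu$,
\begin{equation}\label{XYX}
XYX=\nu\,(\tr XY)\,X\qquad\text{for all }\ Y\in\g,
\end{equation}
the products being those of matrices. In type {\sf A}, we have
$X=\xi\eta^T$ and $XYX=(\eta^TY\xi)X$, so $\nu=-1$. In type {\sf C}, we
have $X=\frac12\Theta\varepsilon\Theta^TJ$, where $\Theta=(\xi\ \eta)$
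and $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Since $JY$ is symmetric and the entries of $\Theta$ anticommute,
$\Theta^TJY\Theta=(\xi^TJY\eta)\,\varepsilon=(\tr XY)\,\varepsilon$.
This gives \eqref{XYX} with $\nu=-\frac12$.

By $\Lambda$-linearity, \eqref{XYX} holds for $Y=X$ as well, so that
$X^3=cX$ with $c=\nu\tr X^2$. Also, $XYX$ commutes with $X$. Hence
\[
(\ad X)^3Y=[X^3,Y]-3\,[X,XYX]=c\,[X,Y],
\]
and Section~\ref{sec:cayley} applies.

For each $m$, there is an invariant function $\lambda_m$ on $\Lambda_m$
with $H_{\lambda_m}=\Phi_m$. Indeed, let $\int$ be the coefficient of
the top exterior monomial, normalised so that $\int\exp(\tr wZ)=\det w$
for all matrices $w$. Taking $w=u+x$, we see that
$\lambda_m(f)=\int f\,(\tr Z)^{N-m}/(N-m)!$ is as required.

Conversely, $H_\lambda\in\CC\Phi_m$ for every invariant $\lambda$ on
$\Lambda_m$. To see this, restrict $H_\lambda$ to the diagonal matrices
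in $\g$. There $\tr xX=\sum_ix_{ii}Z_{ii}$ with $Z_{ii}^2=0$, and the
restriction is invariant under the Weyl group. In type {\sf A}, it is
thus a symmetric polynomial of degree at most one in each of
$x_{11},\dots,x_{NN}$. In type {\sf C}, it is a symmetric polynomial of
degree at most one in each of $x_{11}^2,\dots,x_{nn}^2$. Being
homogeneous, it is proportional to an elementary symmetric polynomial,
that is, to the restriction of $\Phi_m$.

By Proposition~\ref{ss} and the Feigin--Frenkel theorem, the elements
$S_{\lambda_m}^{(k)}$ generate $\Ac_\mu$. By Lemma~\ref{eval}, each of
them equals $\varpi(\Phi_m^{(k)})$ plus a linear combination of the
$\varpi(\Phi_{m-2j}^{(k)})$ with $j\ge1$. So the two families span the
same space modulo constants.
\end{proof}

\begin{rmk}\label{orth}
Although this is not needed below, the same proof gives the remaining
cases of \cite[Thms~3.1,\,3.2]{MY}. Let $\g$ be $\gl_N$ or the algebra
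$\mathfrak o_N$ of skew-symmetric matrices with $N\ge3$, and write
$\det(1-qx)^{-1}=\sum_m\Psi_m(x)q^m$. Let $X$ be the tautological point
of the cone formed by the matrices $ab^T$, respectively
$\frac12(ab^T-ba^T)$, with $a,b\in\CC^N$. Let $\Lambda$ be the
coordinate ring of this cone truncated above degree $N$. Then
\eqref{XYX} holds with $\nu=1$, respectively $\nu=\frac12$. Setting
$b=\bar a$ and averaging over the standard Gaussian measure on $\CC^N$
yields invariant functions $\lambda_m$ with $H_{\lambda_m}=\Psi_m$. The
adjoint group and the scalars have a dense orbit in the cone, so
$\Lambda_m$ carries at most one invariant function up to a factor. For
the Pfaffian of $\mathfrak o_{2n}$, take $X=\xi\xi^T$ with anticommuting
entries $\xi_i$ and $\lambda=\int$; here $\nu=-1$ and $c=0$. Now
Proposition~\ref{ss} and Lemma~\ref{eval} show that $\Ac_\mu$ is
generated by the symmetrised shifts of $\Psi_1,\dots,\Psi_N$ for
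$\gl_N$, of $\Psi_2,\Psi_4,\dots,\Psi_{2n}$ for $\mathfrak o_{2n+1}$,
and of $\Psi_2,\Psi_4,\dots,\Psi_{2n-2},\mathrm{Pf}$ for
$\mathfrak o_{2n}$.
\end{rmk}

\section{Quantisation for an arbitrary $\mu$}

\begin{thm}\label{main}
Let $\g$ be $\gl_N$ or $\spa_N$ and let $\mu\in\g^*$ be arbitrary. Then
$\gr\Ac_\mu=\oA_\mu$. Moreover, $\Ac_\mu$ is freely generated by the
elements $\varpi(\partial_\mu^k\Phi_m)$ with $1\le m\le N$ and
$0\le k\le m-{\bf r}(m)$, where $m$ is even in type {\sf C}.
\end{thm}

\begin{proof}
Let $F_1,\dots,F_s$ be the shifts $\Phi_m^{(k)}$ with
$(m,k)\in\Gamma_\mu$. By Proposition~\ref{free}{\sf (i)}, every shift
lies in their linear span. Hence $\oA_\mu=\CC[F_1,\dots,F_s]$ and, by
Theorem~\ref{sym} and the linearity of $\varpi$, the commutative algebra
$\Ac_\mu$ is generated by $\varpi(F_1),\dots,\varpi(F_s)$.

Let $f$ be a nonzero polynomial in $s$ variables. Give the $i$-th
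variable the weight $\deg F_i$ and let $f^\bullet$ be the component of
$f$ of highest weight. By Proposition~\ref{free}{\sf (ii)}, we have
$f^\bullet(F_1,\dots,F_s)\ne0$, so this is the symbol of
$f(\varpi(F_1),\dots,\varpi(F_s))$. Thus the $\varpi(F_i)$ are
algebraically independent and $\gr\Ac_\mu=\CC[F_1,\dots,F_s]$.
\end{proof}

\begin{rmk}
For $\mu\in\mathfrak{sl}_N$, the algebras $\Ac_\mu$ and $\oA_\mu$ of
$\gl_N$ are the tensor products of those of $\mathfrak{sl}_N$ with
$\CC[\Phi_1]$. Setting $\Phi_1=0$ and omitting this generator, we obtain
Theorem~\ref{main} for $\mathfrak{sl}_N$.
\end{rmk}

\begin{ex}
Take $\mu=\mathrm{diag}(1,1,-1,-1)\in\spa_4$. Then $\beta_1=\beta_2=2$
and $D_3(M)=u^2-1$. The divisibility of
$P_1=\Phi_2^{(1)}u^2+\Phi_4^{(3)}$ by $u^2-1$ gives
$\Phi_4^{(3)}=-\Phi_2^{(1)}$. The symmetrisations of the other five
shifts freely generate $\Ac_\mu$.
\end{ex}

\end{document}
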